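\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{observation}[definition]{Observation}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{\bf\Large The chromatic threshold of cancellative triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_5=\{123,124,345\}$ be the generalized triangle.
We prove that every $F_5$-free triple system on $n$ vertices with minimum degree at least $3n^2/49$
has chromatic number bounded by an absolute constant.
The coefficient $3/49$ cannot be lowered, even for cancellative triple systems.
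Hence the chromatic threshold of $F_5$ is $6/49$, which settles a problem left open by Balogh, Butterfield, Hu, Lenz and Mubayi.
We also show that minimum degree $2n^2/25$ forces the shadow to have bounded chromatic number, and that $2/25$ is best possible.
Both results come from a stability theorem: close to either threshold,
every example that needs many colors is almost a complete tripartite triple system with prescribed part sizes.

\medskip

\textbf{Keywords}: hypergraph Tur\'an problem, cancellative triple system, generalized triangle, chromatic threshold, stability.
\end{abstract}

\section{Introduction}\label{SEC:intro}
We identify a $3$-graph $\cH$ with its edge set.
Its {\em shadow} $\partial\cH$ is the graph formed by the pairs that lie in an edge,
and its {\em minimum degree} $\delta(\cH)$ is the least number of edges through a vertex.
A $3$-graph is {\em cancellative} if no edge contains the symmetric difference of two other edges.
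Equivalently, it contains no member of $\mathcal{T}_3=\{K_4^-,F_5\}$, where
\[
K_4^-=\{123,124,134\}\quad\text{and}\quad F_5=\{123,124,345\}.
\]

Katona proposed cancellative $3$-graphs as an analogue of triangle-free graphs, and much of the extremal theory of triangles has been extended to them.
Bollob\'as~\cite{BO74} proved the analogue of Mantel's theorem: the largest cancellative $3$-graph on $n$ vertices is the balanced complete tripartite one.
Frankl and F\"uredi~\cite{FF83} showed that for large $n$ it is enough to forbid $F_5$,
and Keevash and Mubayi~\cite{KM04} proved the corresponding stability theorem.
Liu~\cite{LIU} extended stability to lower densities.
For every order $k\ge3$ of a Steiner triple system, he showed that a cancellative $3$-graph with shadow density near $(k-1)/k$
and edge density near $(k-1)/k^2$ is close to a blowup of a Steiner triple system on $k$ points.

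A stability theorem describes a $3$-graph only up to $o(n^3)$ edges.
Here we ask which minimum degree forces the whole $3$-graph to be colorable with boundedly many colors.

\subsection{Chromatic threshold}
The {\em chromatic number} $\chi(\cH)$ of an $r$-graph is the least number of colors in a vertex coloring with no monochromatic edge.
The {\em chromatic threshold} $\delta_\chi(\mathcal F)$ of a family $\mathcal F$ of $r$-graphs is the infimum of all $c>0$
for which the $\mathcal F$-free $r$-graphs $\cH$ with $\delta(\cH)\ge c\binom{v(\cH)}{r-1}$ have bounded chromatic number.

For the triangle, the problem of finding this threshold was raised by Erd\H{o}s and Simonovits~\cite{ES73},
whose paper includes Hajnal's construction showing that $\delta_\chi(K_3)\ge1/3$.
Thomassen~\cite{TH02} proved that equality holds, and Brandt and Thomass\'e~\cite{BT} showed that minimum degree above $n/3$ forces $4$-colorability.
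The thresholds of all graphs were determined by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM}.

The systematic study for hypergraphs was begun by Balogh, Butterfield, Hu, Lenz and Mubayi~\cite{BBHLM};
see~\cite{BL16,ZERO} for later work on hypergraphs with threshold zero.
In their attempt to extend Thomassen's theorem to the generalized triangle they obtained the following bounds.

\begin{theorem}[Balogh--Butterfield--Hu--Lenz--Mubayi \cite{BBHLM}]\label{THM:BBHLM}
We have
\[
0.1224\ldots=\frac{6}{49}\le\delta_\chi(F_5)\le\frac{\sqrt{41}-5}{8}=0.1753\ldots .
\]
\end{theorem}

To our knowledge neither bound has been improved.
The closest later result is due to Liu, Ren and Wang~\cite{LRW}.
They proved an analogue of the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES74}:
for large $n$, an $F_5$-free $3$-graph with $\delta(\cH)>4n^2/45$ is tripartite, and $4/45$ is best possible.

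Our main result closes the gap in Theorem~\ref{THM:BBHLM}.
It also gives the minimum degree that forces $\cH$ to be $k$-partite for a bounded $k$, that is, forces $\chi(\partial\cH)\le k$.

\begin{theorem}\label{THM:main}
There is an absolute constant $k_0$ such that every $F_5$-free $3$-graph $\cH$ on $n$ vertices has the following properties.
\begin{itemize}
\item[(a)] If $\delta(\cH)\ge 3n^2/49$, then $\chi(\cH)\le k_0$.
\item[(b)] If $\delta(\cH)\ge 2n^2/25$, then $\chi(\partial\cH)\le k_0$.
\end{itemize}
\end{theorem}

We treat the two parts together.
For $t\in\{2,3\}$ let $\chi_t(\cH)$ be the least number of colors in a vertex coloring in which no edge has $t$ vertices of one color, and put
\[
c_t=\frac{2t}{(2t+1)^2}.
\]
Thus $\chi_3(\cH)=\chi(\cH)$ and $\chi_2(\cH)=\chi(\partial\cH)$, while $c_3=6/49$ and $c_2=4/25$.
Theorem~\ref{THM:main} says that $\delta(\cH)\ge c_tn^2/2$ implies $\chi_t(\cH)\le k_0$.
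Neither coefficient can be lowered.

\begin{proposition}\label{PROP:lower}
Let $t\in\{2,3\}$, $k\ge1$ and $\epsilon>0$.
For all large $n$ there is a cancellative $3$-graph $\cH$ on $n$ vertices with $\delta(\cH)\ge(c_t-\epsilon)n^2/2$ and $\chi_t(\cH)>k$.
\end{proposition}

\begin{corollary}\label{COR:threshold}
We have $\delta_\chi(F_5)=\delta_\chi(\mathcal T_3)=6/49$.
\end{corollary}

{\bf Remarks.}
\begin{itemize}
\item
Theorem~\ref{THM:main} is stronger than the determination of the threshold.
As in the theorem of Brandt and Thomass\'e, the number of colors does not grow as the minimum degree approaches the threshold.
Unlike their bound, ours is not small: it comes from the regularity lemma.
\item
For $t=3$, Proposition~\ref{PROP:lower} is essentially the construction of~\cite{BBHLM}, which follows Hajnal's use of Kneser graphs.
We include a proof in order to cover $t=2$ and to check the cancellative property.
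\end{itemize}

\subsection{Stability}
For disjoint sets $A,B,C$ let $\cK(A,B,C)$ be the complete tripartite $3$-graph with these parts.
A partition $A\cup B\cup C$ of an $n$-set is a {\em $(t,\xi)$-partition} if $|A|$, $|B|$ and $|C|$ are within $\xi n$ of
$\frac{n}{2t+1}$, $\frac{tn}{2t+1}$ and $\frac{tn}{2t+1}$, respectively.
We deduce Theorem~\ref{THM:main} from the following description of the near-extremal examples.

\begin{theorem}\label{THM:stability}
Let $t\in\{2,3\}$. For every $\xi>0$ there are $\epsilon>0$ and $k$ with the following property.
If $\cH$ is an $F_5$-free $3$-graph on $n$ vertices with $\delta(\cH)\ge(c_t-\epsilon)n^2/2$ and $\chi_t(\cH)>k$,
then $V(\cH)$ has a $(t,\xi)$-partition $A\cup B\cup C$ with
\[
|\cH\,\triangle\,\cK(A,B,C)|\le\xi n^3 .
\]
\end{theorem}

{\bf Remark.}
The number $6/49$ is also the density of the balanced blowup of the Fano plane, which is the case $k=7$ of Liu's theorem.
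Theorem~\ref{THM:stability} shows that examples of large chromatic number have a different shape: they are almost tripartite, with parts in the ratio $1:3:3$.

\medskip

In a graph one can color each vertex by the densities of its neighborhood in a regular partition, as in~\cite{LU06,ABGKM}.
In a $3$-graph the neighborhood is replaced by a link graph, and in general no bounded partition is regular for all links at once.
In particular, the reduced graph of a triangle-free link can contain triangles.
We avoid regularizing the links.
Instead we place each link, up to a small error, in one of boundedly many host graphs, regularize the hosts,
and encode what is lost by a family of random independent sets.
This leads to a weighted extremal problem for the cancellative pairs of~\cite{LIU}, which we solve.

Section~\ref{SEC:stability} contains the proof of Theorem~\ref{THM:stability}, and Section~\ref{SEC:exact} derives Theorem~\ref{THM:main} from it.
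The constructions are in Section~\ref{SEC:lower}, and Section~\ref{SEC:remarks} lists some open problems.

\section{Proof of Theorem~\ref{THM:stability}}\label{SEC:stability}
Throughout this section $t\in\{2,3\}$ is fixed.

\subsection{Preliminaries}
Let $\cH$ be a $3$-graph on a set $V$ of size $n$.
The {\em link} of a vertex $v$ is the graph $L(v)=\{xy\colon vxy\in\cH\}$, and $d(v)=|L(v)|$.
The {\em neighborhood} of a pair is $N(xy)=\{v\colon vxy\in\cH\}$, and we put $N(xx)=\emptyset$.
A pair $xy$ is {\em heavy} if $|N(xy)|\ge3$, and {\em light} otherwise.
For a graph $G$ we write $G[X]$ for the subgraph induced on $X$, and $G[X,Y]$ for the set of edges between disjoint sets $X$ and $Y$.
For a real number $x$ let $x_+=\max\{x,0\}$.

\begin{observation}\label{OBS:links}
Suppose that $\cH$ is $F_5$-free and $u,v$ are distinct vertices.
\begin{itemize}
\item[(a)] If $uv\in\partial\cH$, then $|L(u)\cap L(v)|\le n$.
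\item[(b)] If $uv$ is heavy, then $L(u)\cap L(v)=\emptyset$. Consequently, no set $N(xy)$ contains a heavy pair.
\end{itemize}
\end{observation}

Indeed, if $uvw\in\cH$, then every pair in $L(u)\cap L(v)$ contains $w$, as otherwise we have a copy of $F_5$.

Following~\cite{LIU}, we call $(G,\cH)$ a {\em cancellative pair} if $G$ is a graph on $V$ with $\partial\cH\subset G$
and every set $N(xy)$ is independent in $G$.
In this case $\cH$ is cancellative, every link is triangle-free, and vertices that are adjacent in $G$ have disjoint links.
We need one inequality for cancellative $3$-graphs.

\begin{theorem}[Liu--Mubayi \cite{LM21}]\label{THM:LM}
Every cancellative $3$-graph $\cH$ satisfies $|\cH|\le\left(|\partial\cH|/3\right)^{3/2}$.
\end{theorem}

A pair $(X,Y)$ of disjoint vertex sets is {\em $\epsilon$-regular} in a graph if, for all $X'\subset X$ and $Y'\subset Y$
with $|X'|\ge\epsilon|X|$ and $|Y'|\ge\epsilon|Y|$, the edge densities of $(X',Y')$ and $(X,Y)$ differ by at most $\epsilon$.
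We use Szemer\'edi's regularity lemma for two graphs (see~\cite{KS96}).

\begin{theorem}\label{THM:regularity}
For every $\epsilon>0$ there is $M_1$ such that, given two graphs on a common set $V$ of at least $M_1$ vertices,
$V$ has a partition $V_1\cup\dots\cup V_h$ with $1/\epsilon\le h\le M_1$ in which the sizes of the parts differ by at most one
and all but at most $\epsilon h^2$ pairs $(V_i,V_j)$ are $\epsilon$-regular in both graphs.
\end{theorem}

The next lemma is a consequence of the weak regularity lemma of Frieze and Kannan~\cite{FK99}.
It is important that it assumes nothing about the relative sizes of $X$ and $Y$.

\begin{lemma}\label{LEM:rectangles}
For every $\eta>0$ there is $M_2=M_2(\eta)$ with the following property.
For all finite nonempty sets $X,Y$ and every $\Gamma\subset X\times Y$ there is a family $\mathcal R$ of at most $M_2$ pairs $(X',Y')$,
with $X'\subset X$ and $Y'\subset Y$, such that
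\begin{itemize}
\item[(a)] $|\Gamma\cap(X'\times Y')|\le\eta|X||Y|$ for every $(X',Y')\in\mathcal R$, and
\item[(b)] whenever $X_0\times Y_0\subset (X\times Y)\setminus\Gamma$, some $(X',Y')\in\mathcal R$ satisfies
$|X_0\setminus X'|\le\eta|X|$ and $|Y_0\setminus Y'|\le\eta|Y|$.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:rectangles}]
There are partitions $(X_i)$ of $X$ and $(Y_j)$ of $Y$, each with at most $2^{\eta^{-6}}$ parts, such that
\begin{align}\label{equ:weak}
\Big|\,|\Gamma\cap(X_0\times Y_0)|-\sum_{i,j}d_{ij}|X_0\cap X_i||Y_0\cap Y_j|\,\Big|\le\eta^3|X||Y|
\end{align}
for all $X_0\subset X$ and $Y_0\subset Y$, where $d_{ij}$ is the density of $\Gamma$ on $X_i\times Y_j$.
To find them, start with the trivial partitions and refine them by $X_0$ and $Y_0$ whenever \eqref{equ:weak} fails.
By the Cauchy--Schwarz inequality each step raises the mean square density by more than $\eta^6$, so there are at most $\eta^{-6}$ steps.

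Let $\mathcal R$ consist of all pairs of unions of parts that satisfy (a).
Given $X_0,Y_0$ as in (b), let $X'$ be the union of the parts with $|X_0\cap X_i|\ge\eta|X_i|$, and define $Y'$ in the same way.
Then $|X_0\setminus X'|\le\eta|X|$ and $|Y_0\setminus Y'|\le\eta|Y|$.
Moreover, \eqref{equ:weak} gives $\eta^2|\Gamma\cap(X'\times Y')|\le\eta^3|X||Y|$, so $(X',Y')\in\mathcal R$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:stability}}
A large value of $\chi_t$ will produce the following structure.

\begin{definition}[Frame]\label{DFN:frame}
A frame on a set $V$ of size $n$ consists of
\begin{itemize}
\item[(a)] a cancellative pair $(G,\cH)$ on $V$,
\item[(b)] a nonempty set $S\subset V$ and a graph $U\subset G[S]$ such that no edge of $\cH[S]$ contains a pair from $U$, and
\item[(c)] for every $x\in S$, a random set $I_x\subset S$ that is always independent in $G$.
\end{itemize}
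For $x,y\in S$ put
\[
p(x,y)=\mathbb P(y\in I_x)\quad\text{and}\quad\omega(xy)=\min\left\{1/t,\ p(x,y)p(y,x)\right\}.
\]
The frame is $\eta$-dense if
\begin{align}\label{equ:dense}
\sum_{xy\in U}\omega(xy)\ge(c_t-\eta)\frac{n^2}{2}
\quad\text{and}\quad
\frac1{|S|}\sum_{v\in S}d_{\cH}(v)\ge(c_t-\eta)\frac{n^2}{2}.
\end{align}
\end{definition}

One should think of $U$ as a common host for the links of $t$ vertices of the same color that lie in one edge.
The weight $\omega$ bounds the proportion of $U$ that one of these links can use.

\begin{lemma}\label{LEM:reduction}
For every $\eta>0$ there are $\epsilon>0$ and $k$ with the following property.
If $\cH$ is an $F_5$-free $3$-graph on $n$ vertices with $\delta(\cH)\ge(c_t-\epsilon)n^2/2$ and $\chi_t(\cH)>k$,
then there is an $\eta$-dense frame on $V(\cH)$ whose $3$-graph is a subgraph of $\cH$.
\end{lemma}

\begin{lemma}\label{LEM:frame}
For every $\xi>0$ there are $\eta>0$ and $n_0$ with the following property.
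If $\cH$ is the $3$-graph of an $\eta$-dense frame on $n\ge n_0$ vertices,
then there is a $(t,\xi)$-partition $A\cup B\cup C$ with $|\cK(A,B,C)\setminus\cH|\le\xi n^3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{THM:stability} assuming Lemmas~\ref{LEM:reduction} and~\ref{LEM:frame}]
We may assume that $\xi\le1$.
Apply Lemma~\ref{LEM:frame} with $\xi'=\xi/300$, and then apply Lemma~\ref{LEM:reduction} with the resulting $\eta$.
Since $n\ge\chi_t(\cH)>k$, we can make $n$ as large as we wish by increasing $k$.
We obtain a $(t,\xi')$-partition $A\cup B\cup C$ with $|\cK(A,B,C)\setminus\cH|\le\xi'n^3$.
Each part has at least $n/8$ vertices.

Call a vertex {\em poor} if its link misses more than a third of the pairs joining the other two parts.
A poor vertex lies in at least $n^2/192$ triples of $\cK(A,B,C)\setminus\cH$, so there are at most $576\xi'n$ poor vertices.
If two vertices of the same part are not poor, then their links share at least $n^2/192>n$ pairs,
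so by Observation~\ref{OBS:links}(a) they lie in no common edge.
Hence every edge of $\cH\setminus\cK(A,B,C)$ contains a poor vertex, and there are at most $288\xi'n^3$ such edges.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:reduction}}
\begin{proof}[Proof of Lemma~\ref{LEM:reduction}]
Let $\epsilon$ be small in terms of $\eta$, and let $k$ be large in terms of $\epsilon$.
As $n>k$, the number $n$ is also large in terms of $\epsilon$.
All constants implicit in $O(\cdot)$ below are absolute.
Let $V=V(\cH)$ and let $G$ be the graph of heavy pairs.

We first define a coloring of $V$.
Since $\sum_v|L(v)\setminus G|\le2\binom n2$, at most $1/\epsilon$ vertices satisfy $|L(v)\setminus G|>\epsilon n^2$.
Each of them receives a color of its own.

Apply Lemma~\ref{LEM:rectangles}, with parameter $\epsilon$, to
\[
\Gamma=\{(x,e)\colon e\in L(x)\}\subset V\times\binom V2 .
\]
For each $(S,Y)\in\mathcal R$ put $U=Y\cap G[S]$, and fix a partition $V_1\cup\dots\cup V_h$ of $V$
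given by Theorem~\ref{THM:regularity} for the graphs $G$ and $U$.
By Observation~\ref{OBS:links}(b), the set $N_G(v)\times L(v)$ is disjoint from $\Gamma$ for every vertex $v$.
So we can choose $(S,Y)\in\mathcal R$ with
\begin{align}\label{equ:host}
|N_G(v)\setminus S|\le\epsilon n\quad\text{and}\quad|L(v)\setminus Y|\le\epsilon n^2 .
\end{align}
If $v$ has no color yet, its color is this pair $(S,Y)$ together with the integers
\[
\left\lfloor\frac{|L(v)\cap U[V_i,V_j]|}{\epsilon|V_i||V_j|}\right\rfloor,\qquad1\le i<j\le h,
\]
computed for the graph $U$ and the partition that belong to $(S,Y)$.

The number of colors is bounded in terms of $\epsilon$, so it is at most $k$.
Therefore some edge contains $t$ vertices $v_1,\dots,v_t$ of the same color.
From now on $S,Y,U,V_1,\dots,V_h$ are the objects attached to this color, and $v=v_1$.

Let $R$ be the graph on $[h]$ in which $ij$ is an edge if $(V_i,V_j)$ is $\epsilon$-regular in both $G$ and $U$
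and has density greater than $\epsilon$ in $G$. Put
\[
G^*=\bigcup_{ij\in R}G[V_i,V_j]\quad\text{and}\quad U^*=U\cap G^* .
\]
Then $|G\setminus G^*|=O(\epsilon n^2)$.
Obtain $\cH^*$ from $\cH$ by deleting every edge that contains a pair outside $G^*$, and every edge inside $S$ that contains a pair from $U$.
At most $n^2$ edges contain a light pair, and $O(\epsilon n^3)$ edges contain a pair of $G\setminus G^*$.
By Lemma~\ref{LEM:rectangles}(a), at most $\epsilon n^3$ edges inside $S$ contain a pair from $U$. Thus
\begin{align}\label{equ:deleted}
|\cH\setminus\cH^*|=O(\epsilon n^3).
\end{align}
By Observation~\ref{OBS:links}(b), the objects $G^*,\cH^*,S,U^*$ satisfy conditions (a) and (b) of Definition~\ref{DFN:frame},
provided that $S$ is nonempty, which we check below.

Next we define the random sets. For $x\in V$ let
\[
J(x)=\{j\in[h]\colon|N(vx)\cap V_j|\ge\epsilon|V_j|\}.
\]
The set $N(vx)$ is independent in $G$, so by regularity $J(x)$ is independent in $R$.
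For $x\in S\cap V_i$, choose $x'\in V_i$ uniformly at random and let $I_x=S\cap\bigcup_{j\in J(x')}V_j$.
This set is independent in $G^*$. If we put
\[
X_{ij}=\{x\in V_i\colon j\in J(x)\}\quad\text{and}\quad p_{ij}=|X_{ij}|/|V_i|,
\]
then $p(x,y)=p_{ij}$ for all $x\in S\cap V_i$ and $y\in S\cap V_j$.

\begin{claim}\label{CLAIM:pair}
For every $ij\in R$ we have
\[
|L(v)\cap U[V_i,V_j]|\le\min\{1/t,\ p_{ij}p_{ji}\}\cdot|U[V_i,V_j]|+3\epsilon|V_i||V_j|.
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:pair}]
Denote the left-hand side by $\ell$.
Each of the links of $v_1,\dots,v_t$ has at least $\ell-\epsilon|V_i||V_j|$ pairs in $U[V_i,V_j]$, because these vertices have the same color.
By Observation~\ref{OBS:links}(a), any two of these links share at most $n$ pairs. Hence
\[
t\left(\ell-\epsilon|V_i||V_j|\right)\le|U[V_i,V_j]|+3n .
\]
This gives the bound with $1/t$, since $3n\le\epsilon|V_i||V_j|$ for large $n$.

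By the definition of $J$, all but at most $2\epsilon|V_i||V_j|$ pairs of $L(v)[V_i,V_j]$ join $X_{ij}$ to $X_{ji}$.
Since $(V_i,V_j)$ is $\epsilon$-regular in $U$,
\[
|U[X_{ij},X_{ji}]|\le p_{ij}p_{ji}|U[V_i,V_j]|+\epsilon|V_i||V_j| ;
\]
this is trivial if $p_{ij}$ or $p_{ji}$ is less than $\epsilon$.
The bound with $p_{ij}p_{ji}$ follows.
\end{proof}

At most $\epsilon n^2$ pairs of $L(v)$ are light, and at most $2n$ have an endpoint outside $N_G(v)$.
Together with \eqref{equ:host} and the bound on $|G\setminus G^*|$, this shows that $|L(v)\setminus U^*|=O(\epsilon n^2)$.
Summing Claim~\ref{CLAIM:pair} over $R$, we get
\[
\sum_{xy\in U^*}\omega(xy)\ge d(v)-O(\epsilon n^2)\ge\left(c_t-O(\epsilon)\right)\frac{n^2}2 .
\]
In particular $|S|\ge n/3$, because $c_t>1/9$.
By \eqref{equ:deleted}, the average degree in $\cH^*$ of the vertices of $S$ is then at least $\delta(\cH)-O(\epsilon n^2)$.
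So the frame is $\eta$-dense if $\epsilon$ is small enough.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:frame}}
We reduce Lemma~\ref{LEM:frame} to the following statement about real numbers, which is proved in the next subsection.

\begin{lemma}\label{LEM:numeric}
Suppose that $\rho,P,q,\gamma,m\ge0$ and $\nu\in[0,1/2]$ satisfy
\begin{gather}
\sqrt t\,P\le q,\qquad q+\gamma\le\min\left\{1-tP,\ \frac12-9\Big(P-\frac1{2t}\Big)\right\},\label{equ:P}\\
m\le q-\frac\nu2(3q-1)_+,\label{equ:m}\\
\min\left\{P,\ \frac{\gamma^{3/2}}{\sqrt6}+2\rho m+2\rho^2\nu(1-\nu)\right\}\ge c_t(1+\rho)^2 .\label{equ:large}
\end{gather}
Then $\rho=1/(2t)$ and $q=m=1/2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:frame}]
Consider a frame, with the notation of Definition~\ref{DFN:frame}.
Let $A=V\setminus S$, $a=|A|$ and $s=|S|$, and put
\[
\rho=\frac as,\qquad P=\frac2{s^2}\sum_{xy\in U}\omega(xy),\qquad q=1-\frac{2|G[S]|}{s^2},\qquad\gamma=\frac{2|G[S]\setminus U|}{s^2}.
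\]
Thus $2|U|/s^2=1-q-\gamma$. For $x\in A$ let $m_x=2|L(x)[S]|/s^2$, and define
\[
m=\frac1a\sum_{x\in A}m_x,\qquad A'=\Big\{x\in A\colon m_x\le\frac{1-q}2\Big\},\qquad\nu=\min\Big\{\frac{|A'|}a,\frac12\Big\}.
\]
If $A$ is empty we put $m=\nu=0$.

\begin{claim}\label{CLAIM:nonedges}
We have $\sqrt t\,P\le q$, and $m_x\le q$ for every $x\in A$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:nonedges}]
For $y\in S$ let $f(y)=s-d_{G[S]}(y)\ge1$.
If $I\subset S$ is independent and $y\in I$, then $f(y)\ge|I|$. Hence $\sum_{y\in I}1/f(y)\le1$.
Taking expectations gives $\sum_yp(x,y)/f(y)\le1$ for every $x\in S$.
By the AM--GM inequality, with sums over ordered pairs of vertices of $S$,
\begin{align}\label{equ:sqrt}
\sum_{x,y}\sqrt{p(x,y)p(y,x)}
\le\frac12\sum_{x,y}\left(p(x,y)\frac{f(x)}{f(y)}+p(y,x)\frac{f(y)}{f(x)}\right)
\le\sum_xf(x)=qs^2 .
\end{align}
Since $\omega(xy)\le\sqrt{p(x,y)p(y,x)/t}$, the first assertion follows.

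The proof of \eqref{equ:sqrt} applies to any assignment of independent sets to the vertices of $S$.
For a fixed $x\in A$, assign the set $N(xy)\cap S$ to $y\in S$.
Then \eqref{equ:sqrt} becomes $2|L(x)[S]|\le qs^2$.
\end{proof}

\begin{claim}\label{CLAIM:Mantel}
Let $\lambda=1/t-1/9$. Then $\sum_{xy\in U}\left(\omega(xy)-1/9\right)\le\lambda s^2/4$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:Mantel}]
We use the method of Motzkin and Straus~\cite{MS65}.
Among the probability vectors $(w_x)_{x\in S}$ that maximize
\[
F(w)=\sum_{xy\in U}\left(\omega(xy)-1/9\right)_+w_xw_y,
\]
choose one whose support $W$ is smallest. It suffices to show that $F(w)\le\lambda/4$.
This is clear if $|W|\le2$, so assume that $|W|\ge3$.

If the coefficient of $w_xw_y$ were zero for two vertices $x,y\in W$, then moving weight between them would change $F$ linearly,
and we could shrink the support.
So every pair in $W$ belongs to $U$ and has $\omega>1/9$.
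In particular $W$ is a clique of $G$, and therefore $\sum_{y\in W}p(x,y)\le1$ for every $x\in W$.
For all real numbers $(\zeta_x)_{x\in W}$ it follows, summing over ordered pairs, that
\begin{align}\label{equ:psd}
\sum_{x\ne y}\sqrt{\omega(xy)}\,\zeta_x\zeta_y
\le\frac12\sum_{x\ne y}\left(p(x,y)\zeta_x^2+p(y,x)\zeta_y^2\right)\le\sum_x\zeta_x^2 .
\end{align}
Taking every $\zeta_x=1$ gives $|W|(|W|-1)/3<|W|$. Hence $|W|=3$.

Let $\omega_1,\omega_2,\omega_3$ be the values of $\omega$ on the three pairs in $W$.
By \eqref{equ:psd}, the symmetric $3\times3$ matrix with diagonal entries $1$ and off-diagonal entries $-\sqrt{\omega_i}$ is positive semidefinite.
Its determinant is nonnegative, that is,
\begin{align}\label{equ:det}
\omega_1+\omega_2+\omega_3+2\sqrt{\omega_1\omega_2\omega_3}\le1 .
\end{align}
We deduce that $\omega_1+\omega_2+\omega_3\le2/t+1/9$. For $t=2$ this is immediate.
For $t=3$ write $\omega_i=(1-\epsilon_i)/3$ with $\epsilon_i\in[0,1]$.
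If $\sum\omega_i>7/9$, then $\sum\epsilon_i<2/3$, so $\omega_1\omega_2\omega_3\ge(1-\sum\epsilon_i)/27>1/81$, contrary to \eqref{equ:det}.

Thus the three coefficients of $F$ on $W$ lie in $[0,\lambda]$ and have sum at most $2\lambda$.
If $w_1\ge w_2\ge w_3$ are the three weights, then $F(w)\le\lambda(w_1w_2+w_1w_3)\le\lambda/4$.
\end{proof}

Claim~\ref{CLAIM:Mantel} says that $P-(1-q-\gamma)/9\le1/(2t)-1/18$, and $\omega\le1/t$ gives $tP\le1-q-\gamma$.
Together with Claim~\ref{CLAIM:nonedges}, this proves \eqref{equ:P}.
Every $x\in A$ has $m_x\le q$, and every $x\in A'$ has $m_x\le\min\{q,(1-q)/2\}=q-(3q-1)_+/2$. This proves \eqref{equ:m}.

\begin{claim}\label{CLAIM:degrees}
We have
\[
\frac2{s^3}\sum_{v\in S}d(v)\le\frac{\gamma^{3/2}}{\sqrt6}+2\rho m+2\rho^2\nu(1-\nu).
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:degrees}]
Sorting the edges by their number of vertices in $S$ gives
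\[
\sum_{v\in S}d(v)=3|\cH[S]|+2\sum_{x\in A}|L(x)[S]|+\sum_{v\in S}|L(v)[A]| .
\]
The shadow of $\cH[S]$ lies in $G[S]\setminus U$, so $|\cH[S]|\le(\gamma/6)^{3/2}s^3$ by Theorem~\ref{THM:LM}.
The second term equals $ams^2$.
It remains to show that $|L(v)[A]|\le\nu(1-\nu)a^2$ for $v\in S$.

If $x,x'\in A$ are adjacent in $G$, then $L(x)[S]$ and $L(x')[S]$ are disjoint subgraphs of $G[S]$, so $m_x+m_{x'}\le1-q$.
Hence $A\setminus A'$ is independent in $G$.
Let $\alpha\ge a-|A'|$ be the independence number of $L(v)[A]$.
This graph is triangle-free, so its degrees are at most $\alpha$.
It has a vertex cover of size $a-\alpha$, so it has at most $\alpha(a-\alpha)$ edges.
This is at most $\nu(1-\nu)a^2$, both when $\nu=1/2$ and when $\nu=|A'|/a<1/2$.
\end{proof}

Suppose now that the lemma fails for some $\xi$. Then there is a sequence of counterexamples with $\eta\to0$ and $n\to\infty$.
By \eqref{equ:dense} and Claim~\ref{CLAIM:degrees}, each of them satisfies \eqref{equ:large} with $c_t-\eta$ in place of $c_t$.
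As $P\le1$, the parameter $\rho$ is bounded, so we may assume that all six parameters converge.
Lemma~\ref{LEM:numeric}, applied to the limits, shows that $\rho\to1/(2t)$, $q\to1/2$ and $m\to1/2$.

Choose $x_0\in A$ with $m_{x_0}\ge m$.
The graph $L(x_0)[S]$ is triangle-free and has $(1/4-o(1))s^2$ edges.
By the Erd\H{o}s--Simonovits stability theorem~\cite{SI68}, $S$ has a partition $B\cup C$ with $|B|,|C|=(1/2+o(1))s$
such that all but $o(s^2)$ pairs joining $B$ to $C$ lie in $L(x_0)$, and hence in $G[S]$.
Moreover,
\[
\sum_{x\in A}|G[S]\setminus L(x)|=\frac12(1-q-m)as^2=o(n^3).
\]
So $A\cup B\cup C$ is a $(t,o(1))$-partition with $|\cK(A,B,C)\setminus\cH|=o(n^3)$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{LEM:numeric}}
\begin{proof}[Proof of Lemma~\ref{LEM:numeric}]
Put $\rho_0=1/(2t)$, $\kappa=2/(2t+1)$ and $\Delta=\rho-\rho_0$. Define two functions of $\rho$ by
\[
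\tau=\rho_0+\kappa\Delta\qquad\text{and}\qquad
z=\begin{cases}1/2-t\kappa\Delta&\text{if }\Delta\le0,\\ 1/2-9\kappa\Delta&\text{if }\Delta\ge0.\end{cases}
\]
The function $\tau$ is the tangent to $c_t(1+\rho)^2$ at $\rho_0$, so $c_t(1+\rho)^2\ge\tau$.
In particular $P\ge\tau$, and \eqref{equ:P} gives
\begin{align}\label{equ:range}
\sqrt t\,\tau\le q\le q+\gamma\le z .
\end{align}
Let $\rho_1=0.236$ if $t=3$, and $\rho_1=0.29$ if $t=2$.
At $\rho=\rho_1$ we have $z<0.322<\sqrt3\,\tau$ in the first case, and $z<0.36<\sqrt2\,\tau$ in the second.
Since $\tau$ increases and $z$ decreases, \eqref{equ:range} forces $\rho<\rho_1$.

Write $\theta=(3q-1)_+$. By \eqref{equ:m},
\[
2\rho m+2\rho^2\nu(1-\nu)\le2\rho q+(2\rho-\theta)\rho\nu-2(\rho\nu)^2\le2\rho q+\frac18(2\rho-\theta)_+^2 .
\]
So \eqref{equ:large} and \eqref{equ:range} imply that $\Phi(q)\ge\tau$, where for $y\le z$
\[
\Phi(y)=\frac{(z-y)^{3/2}}{\sqrt6}+2\rho y+\frac18\big(2\rho-(3y-1)_+\big)_+^2 .
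\]

\begin{claim}\label{CLAIM:small-y}
If $\min\{\sqrt t\,\tau,1/3\}\le y\le\min\{z,1/3\}$, then $\Phi(y)<\tau$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:small-y}]
For such $y$ we have $\Phi(y)\le\psi$, where
\[
\psi=\frac{g^{3/2}}{\sqrt6}+\frac{2\rho}3+\frac{\rho^2}2\qquad\text{and}\qquad g=\max\{z-\sqrt t\,\tau,\ z-1/3,\ 0\}.
\]
As a function of $\rho$, the difference $\psi-\tau$ is convex on $[0,\rho_0]$ and on $[\rho_0,\rho_1]$.
So it is enough to check that it is negative at $0$, $\rho_0$ and $\rho_1$.
The values of $g$, $\psi$ and $\tau$, rounded to four decimals, are as follows.
\[
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{t=3}&\multicolumn{3}{c}{t=2}\\
\rho&0&1/6&0.236&0&1/4&0.29\\\hline
g&0.4367&0.2113&0&0.4879&0.1667&0.0227\\
\psi&0.1178&0.1647&0.1852&0.1391&0.2257&0.2368\\
\tau&0.1190&0.1667&0.1865&0.1500&0.2500&0.2660
\end{array}
\]
In every column $\psi<\tau$.
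\end{proof}

\begin{claim}\label{CLAIM:large-y}
If $z\ge1/3$, then $\Phi(z)\le\tau$, with equality only if $\Delta=0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:large-y}]
We have $\Phi(z)=2\rho z+E$, where $E=(2\rho+1-3z)_+^2/8$.
If $\Delta\le0$, then $z\ge1/2$ and $\rho\le1/4$, so $E=0$. In this case
\[
\tau-2\rho z=|\Delta|(1-\kappa-2t\rho\kappa)\ge|\Delta|(1-2\kappa)\ge|\Delta|/5 .
\]
Now let $\Delta>0$. If $t=3$, then $z\ge1/3$ means that $\Delta\le7/108$, and hence
\[
E=\frac18\Big(\frac{68}7\Delta-\frac16\Big)_+^2\le\frac18\Big(\frac{50}7\Delta\Big)^2<7\Delta^2<\frac{\Delta+36\Delta^2}7=\tau-2\rho z .
\]
If $t=2$, then $\Delta\le5/108$, and hence
\[
E=\frac18\Big(\frac{64}5\Delta\Big)^2<21\Delta^2<\frac{6\Delta+36\Delta^2}5=\tau-2\rho z .\qedhere
\]
\end{proof}

Since $\Phi(q)\ge\tau$, Claim~\ref{CLAIM:small-y} and \eqref{equ:range} show that $1/3<q\le z$.
The function $\Phi$ is convex on $[1/3,z]$, and the two claims give $\Phi(1/3)<\tau$ and $\Phi(z)\le\tau$.
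Therefore $q=z$ and $\Delta=0$. This means that $\rho=\rho_0$, $q=1/2$ and $\gamma=0$.
Finally, \eqref{equ:large} and \eqref{equ:m} now give
\[
\frac12\le m+\rho_0\nu(1-\nu)\le\frac12-\frac\nu4+\frac{\nu(1-\nu)}4=\frac12-\frac{\nu^2}4 ,
\]
so $\nu=0$ and $m=1/2$.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:exact}
In an almost tripartite example, the large chromatic number is carried by a small set $Z$ inside the smallest part.
We apply Lemma~\ref{LEM:rectangles} a second time, now on $Z$, so that the errors are small compared with $|Z|n$.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Fix $t\in\{2,3\}$, and suppose that there is a sequence of $F_5$-free $3$-graphs $\cH$ with $n=v(\cH)$,
\begin{align}\label{equ:mindeg}
\delta(\cH)\ge\frac{t}{(2t+1)^2}\,n^2,
\end{align}
and $\chi_t(\cH)\to\infty$. Then $n\to\infty$.
Asymptotic notation refers to this sequence and is uniform over the vertices, and inequalities are asserted for all sufficiently late terms.

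By Theorem~\ref{THM:stability} there are $\xi=o(1)$ and a $(t,\xi)$-partition $V_1\cup V_2\cup V_3$ with $|\cK(V_1,V_2,V_3)\setminus\cH|\le\xi n^3$.
Let $P_i$ be the set of pairs that join the two parts other than $V_i$.
Call $x\in V_i$ {\em typical} if $|P_i\setminus L(x)|\le\sqrt\xi\,n^2$.
All but at most $3\sqrt\xi\,n$ vertices are typical.

\begin{claim}\label{CLAIM:type}
For every vertex $v$ there is an index $i$ such that $|L(v)\setminus P_i|=o(n^2)$
and $v$ is not adjacent in $\partial\cH$ to any typical vertex of $V_i$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:type}]
By Observation~\ref{OBS:links}(a), two typical vertices of the same part are not adjacent in $\partial\cH$.
So only $o(n^2)$ pairs of $\partial\cH$ lie inside the parts.
Since $d(v)\ge3n^2/49$, there is an $i$ with $|L(v)\cap P_i|\ge n^2/50$.
By Observation~\ref{OBS:links}(a) again, $v$ is adjacent to no typical vertex of $V_i$.
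Hence only $o(n^2)$ pairs of $L(v)$ meet $V_i$.
\end{proof}

Let $A$, $B$ and $C$ be the sets of vertices for which this index is $1$, $2$ and $3$, and let $a,b,c$ be their sizes.
A typical vertex of $V_i$ has index $i$, so the new partition differs from the old one in $o(n)$ vertices.

We have $ac=(t/(2t+1)^2+o(1))n^2$.
So by \eqref{equ:mindeg} and Claim~\ref{CLAIM:type}, the link of every vertex of $B$ contains all but $o(n^2)$ pairs joining $A$ to $C$.
By Observation~\ref{OBS:links}(a), the set $B$ is independent in $\partial\cH$. The same holds for $C$.
Let $Y$ be the set of pairs joining $B$ to $C$. By \eqref{equ:mindeg} and Claim~\ref{CLAIM:type},
\begin{align}\label{equ:A-links}
|L(x)\cap Y|\ge\left(1/t-o(1)\right)bc\quad\text{for every }x\in A .
\end{align}

Let $Z$ be the set of vertices of $A$ that have a neighbor in $(\partial\cH)[A]$, and let $z=|Z|$.
By Claim~\ref{CLAIM:type}, $Z$ contains no typical vertex, so $z=o(n)$.
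On the other hand $\chi_t(\cH)\le z+3$, so $z\to\infty$.
Put $r=(b+c)/2$, and note that $a=n-2r$ and $r\ge n/3$.

\begin{claim}\label{CLAIM:BC}
We have $\delta(\cH)\le r(n-2r)-rz/4$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:BC}]
Every $x\in Z$ has a neighbor in $A$.
Applying \eqref{equ:A-links} to this neighbor and using Observation~\ref{OBS:links}(a), we see that $L(x)$ misses at least $(1/t-o(1))bc$ pairs of $Y$.
An edge that meets $B$ either lies in $\cK(A,B,C)$ or has its other two vertices in $Z$. Therefore
\[
b\,\delta(\cH)\le\sum_{y\in B}d(y)\le abc-\left(1/t-o(1)\right)zbc+z^2b .
\]
Since $z=o(n)$ and $t\le3$, this gives $\delta(\cH)\le(a-z/4)c$.
In the same way $\delta(\cH)\le(a-z/4)b$, and the claim follows by averaging.
\end{proof}

\begin{claim}\label{CLAIM:Z}
Let $\eta=1/200$. Then $\delta(\cH)\le r^2/t+6\eta zn$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:Z}]
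Apply Lemma~\ref{LEM:rectangles}, with parameter $\eta$, to $\Gamma=\{(x,e)\in Z\times Y\colon e\in L(x)\}$.
For $v\in Z$ let $Z_v$ be the set of $x\in A$ for which $vx$ is heavy. Then $Z_v\subset Z$,
and $Z_v\times(L(v)\cap Y)$ is disjoint from $\Gamma$ by Observation~\ref{OBS:links}(b).
Color $v$ with a pair $(X',Y')\in\mathcal R$ such that
\[
|Z_v\setminus X'|\le\eta z\quad\text{and}\quad|(L(v)\cap Y)\setminus Y'|\le\eta bc .
\]
Use three more colors for $A\setminus Z$, $B$ and $C$, each of which is independent in $\partial\cH$.
Since $\chi_t(\cH)>M_2(\eta)+3$, some edge contains $t$ vertices $v_1,\dots,v_t\in Z$ of the same color $(X',Y')$.

By \eqref{equ:A-links} and Observation~\ref{OBS:links}(a), the links of $v_1,\dots,v_t$ together cover all but $o(n^2)$ pairs of $Y$.
Hence $|Y\setminus Y'|\le(3\eta+o(1))bc$.
Using \eqref{equ:A-links} again, we get $|L(x)\cap Y'|\ge bc/4$ for every $x\in X'$.
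Lemma~\ref{LEM:rectangles}(a) now gives $|X'|\le4\eta z$, and so $|Z_{v_i}|\le5\eta z$ for each $i$.

Every pair of $L(v_i)\setminus Y$ has an endpoint $x\in A$.
A vertex $x\in Z_{v_i}$ lies in at most $n$ such pairs, and any other vertex of $A$ lies in at most two.
Therefore
\[
t\,\delta(\cH)\le\sum_{i=1}^td(v_i)\le bc+3n+t(5\eta zn+2n).
\]
The claim follows, since $bc\le r^2$ and $z\to\infty$.
\end{proof}

Adding $2t-1$ times the bound of Claim~\ref{CLAIM:Z} to twice the bound of Claim~\ref{CLAIM:BC}, we obtain
\[
(2t+1)\delta(\cH)\le2rn-\frac{2t+1}t\,r^2+\Big(30\eta-\frac16\Big)zn<\frac t{2t+1}\,n^2 .
\]
This contradicts \eqref{equ:mindeg}.
\end{proof}

\section{Proof of Proposition~\ref{PROP:lower}}\label{SEC:lower}
We use the following theorem, whose case $t=2$ is Lov\'asz's theorem on Kneser graphs.

\begin{theorem}[Alon--Frankl--Lov\'asz \cite{AFL86}]\label{THM:AFL}
If $N\ge t\ell+(t-1)(k-1)$ and the $\ell$-subsets of $[N]$ are colored with $k$ colors,
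then some $t$ pairwise disjoint $\ell$-subsets have the same color.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{PROP:lower}]
Let $N=t\ell+(t-1)k$, where $\ell$ is so large that $\ell/N\ge1/t-\epsilon$.
We first find a $t$-graph $\cQ$ with $\chi(\cQ)>k$ in which two edges share at most one vertex,
together with labels $T(v)\in\binom{[N]}\ell$ for $v\in V(\cQ)$ that are pairwise disjoint on every edge.

For $t=2$ take the Kneser graph on $\binom{[N]}\ell$.
For $t=3$ we use a standard random sparsification (compare~\cite{NR89}).
Take a class of $m$ vertices for each label, where $m$ is large.
Choose each triple of vertices with pairwise disjoint labels independently with probability $m^{-7/4}$.
By Chernoff's inequality and a union bound, with high probability any three sets of at least $m/k$ vertices,
taken from three classes with pairwise disjoint labels, span at least $m^{5/4}/(2k^3)$ chosen triples.
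The expected number of pairs of chosen triples with two common vertices is $O(m^{1/2})$, so with high probability there are fewer than $m$ such pairs.
Fix an outcome with both properties and delete one triple from each such pair to obtain $\cQ$.
In a $k$-coloring of $\cQ$, every class has a color that appears on at least $m/k$ of its vertices.
By Theorem~\ref{THM:AFL}, three classes with pairwise disjoint labels have the same such color, and this gives a monochromatic edge.

For $t=3$ let $\cQ'=\cQ$ and $W=\emptyset$.
For $t=2$ obtain the $3$-graph $\cQ'$ by adding a separate new vertex to each edge of $\cQ$, and let $W$ be the set of new vertices.
In both cases $\chi_t(\cQ')>k$, and every pair lies in at most one edge of $\cQ'$.

Partition the other $n-v(\cQ')$ vertices into sets $A,B,C$ whose sizes are in the ratio $1:t:t$ up to rounding,
and split $C$ into almost equal parts $C_1,\dots,C_N$. Define
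\[
\cH=\cQ'\ \cup\ \cK(A,B\cup W,C)\ \cup\ \{vxy\colon v\in V(\cQ),\ x\in B,\ y\in C_i\text{ for some }i\in T(v)\}.
\]
Then $\chi_t(\cH)>k$, and for large $n$
\[
\delta(\cH)\ge\min\left\{\frac t{(2t+1)^2},\ \frac\ell N\cdot\frac{t^2}{(2t+1)^2}\right\}n^2-O(n)\ge(c_t-\epsilon)\frac{n^2}2 .
\]

To see that $\cH$ is cancellative, we check that the neighborhood of every pair is independent in $\partial\cH$.
A pair inside $V(\cQ')$ has at most one neighbor.
A pair joining $B$ to $C_i$ has neighborhood $A\cup\{v\in V(\cQ)\colon i\in T(v)\}$.
This set is independent, because vertices of $A$ have no neighbors in $A\cup V(\cQ)$, and adjacent vertices of $\cQ$ have disjoint labels.
Every other neighborhood is contained in one of the independent sets $A$, $B\cup W$ and $C$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
We have found the minimum degrees at which an $F_5$-free or cancellative triple system, and its shadow, are forced to have bounded chromatic number,
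and we have described the near-extremal examples. Several questions remain.

$\bullet$
We have not determined the best value of $k_0$ in either part of Theorem~\ref{THM:main}.
The balanced blowup of the Fano plane shows that at least three colors are needed in (a),
and the sharpness of the theorem of Liu, Ren and Wang shows that at least four are needed in (b).
Is every large $F_5$-free $3$-graph with $\delta(\cH)>2n^2/25$ four-partite?

$\bullet$
Theorem~\ref{THM:main}(b) maps $\cH$ homomorphically to a complete $3$-graph of bounded order.
Which minimum degree guarantees a homomorphism to a {\em cancellative} $3$-graph of bounded order?
By Proposition~\ref{PROP:lower} and~\cite{LRW}, the critical coefficient of $n^2$ lies between $2/25$ and $4/45$.

$\bullet$
Our proof is specific to triple systems, and we do not know the chromatic threshold of cancellative $r$-graphs for any $r\ge4$.

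\begin{thebibliography}{99}

\bibitem{ABGKM}
P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa, and R.~Morris.
\newblock The chromatic thresholds of graphs.
\newblock {\em Adv. Math.}, 235:261--295, 2013.

\bibitem{AFL86}
N.~Alon, P.~Frankl, and L.~Lov\'asz.
\newblock The chromatic number of Kneser hypergraphs.
\newblock {\em Trans. Amer. Math. Soc.}, 298:359--370, 1986.

\bibitem{AES74}
B.~Andr\'asfai, P.~Erd\H{o}s, and V.~T. S\'os.
\newblock On the connection between chromatic number, maximal clique and minimal degree of a graph.
\newblock {\em Discrete Math.}, 8:205--218, 1974.

\bibitem{BBHLM}
J.~Balogh, J.~Butterfield, P.~Hu, J.~Lenz, and D.~Mubayi.
\newblock On the chromatic thresholds of hypergraphs.
\newblock {\em Combin. Probab. Comput.}, 25(2):172--212, 2016.

\bibitem{BL16}
J.~Balogh and J.~Lenz.
\newblock Hypergraphs with zero chromatic threshold.
\newblock {\em Graphs Combin.}, 32(4):1249--1262, 2016.

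\bibitem{BO74}
B.~Bollob\'as.
\newblock Three-graphs without two triples whose symmetric difference is contained in a third.
\newblock {\em Discrete Math.}, 8:21--24, 1974.

\bibitem{BT}
S.~Brandt and S.~Thomass\'e.
\newblock Dense triangle-free graphs are four-colorable: a solution to the Erd\H{o}s--Simonovits problem.
\newblock Manuscript.

\bibitem{ES73}
P.~Erd\H{o}s and M.~Simonovits.
\newblock On a valence problem in extremal graph theory.
\newblock {\em Discrete Math.}, 5:323--334, 1973.

\bibitem{FF83}
P.~Frankl and Z.~F\"uredi.
\newblock A new generalization of the Erd\H{o}s--Ko--Rado theorem.
\newblock {\em Combinatorica}, 3:341--349, 1983.

\bibitem{FK99}
A.~Frieze and R.~Kannan.
\newblock Quick approximation to matrices and applications.
\newblock {\em Combinatorica}, 19:175--220, 1999.

\bibitem{KM04}
P.~Keevash and D.~Mubayi.
\newblock Stability theorems for cancellative hypergraphs.
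\newblock {\em J. Combin. Theory Ser. B}, 92:163--175, 2004.

\bibitem{KS96}
J.~Koml\'os and M.~Simonovits.
\newblock Szemer\'edi's regularity lemma and its applications in graph theory.
\newblock In {\em Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2}, pages 295--352. J\'anos Bolyai Math. Soc., 1996.

\bibitem{LIU}
X.~Liu.
\newblock Cancellative hypergraphs and Steiner triple systems.
\newblock arXiv:1912.11917.

\bibitem{LM21}
X.~Liu and D.~Mubayi.
\newblock The feasible region of hypergraphs.
\newblock {\em J. Combin. Theory Ser. B}, 148:23--59, 2021.

\bibitem{LRW}
X.~Liu, S.~Ren, and J.~Wang.
\newblock Andr\'asfai--Erd\H{o}s--S\'os theorem for the generalized triangle.
\newblock arXiv preprint, 2024.

\bibitem{LU06}
T.~{\L}uczak.
\newblock On the structure of triangle-free graphs of large minimum degree.
\newblock {\em Combinatorica}, 26:489--493, 2006.

\bibitem{MS65}
T.~S. Motzkin and E.~G. Straus.
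\newblock Maxima for graphs and a new proof of a theorem of Tur\'an.
\newblock {\em Canad. J. Math.}, 17:533--540, 1965.

\bibitem{NR89}
J.~Ne\v{s}et\v{r}il and V.~R\"odl.
\newblock Chromatically optimal rigid graphs.
\newblock {\em J. Combin. Theory Ser. B}, 46:133--141, 1989.

\bibitem{SI68}
M.~Simonovits.
\newblock A method for solving extremal problems in graph theory, stability problems.
\newblock In {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 279--319. Academic Press, 1968.

\bibitem{TH02}
C.~Thomassen.
\newblock On the chromatic number of triangle-free graphs of large minimum degree.
\newblock {\em Combinatorica}, 22:591--596, 2002.

\bibitem{ZERO}
A characterization of uniform hypergraphs having chromatic threshold 0.
\newblock arX
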